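# Exact minimax rates for recovering convex boundaries from blurred and noisy observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonnegative intensity function with convex support $G\subset\mathbb R^d$ is convolved with a kernel of ill-posedness $\beta$ and observed in Gaussian white noise of level $\varepsilon$. Caps of $G$ of depth $t$ carry mass at least of order $t^\alpha$. We show that the minimax rate for the support function at a point, and for $G$ in the Hausdorff distance, is $\varepsilon^{1/(\alpha+\beta-1/2)}$, with no logarithmic factor. We also find the exact rate in every $L_p$ distance between support functions. It has an elbow at $p=4(\alpha+\beta)-d-1$, and one estimator attains it for all $p$. If the parameters of the class are unknown, the same rates are attainable with $\varepsilon\sqrt{\ln(1/\varepsilon)}$ in place of $\varepsilon$. This loss is unavoidable at and above the elbow.

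## 1. Introduction

We study how accurately the convex support of an image can be located when the image is blurred and then corrupted by noise. Two indices govern the problem: the ill-posedness $\beta$ of the blur, and the exponent $\alpha$ at which mass accumulates behind a supporting hyperplane. Goldenshluger and Zeevi [10] introduced this formulation and estimated the support function by sliding a cube toward the set. Their bound on the pointwise, $L_2$ and Hausdorff risks is of order

$$\bar\varepsilon^{\,1/(\alpha(\beta+1/2))},\qquad \bar\varepsilon:=\varepsilon\sqrt{\ln(1/\varepsilon)}.\tag{1}$$

They gave no lower bound for these risks, and we know of no later improvement of (1).

Two lines of research are close to this problem. The first concerns edges seen through an operator. It includes change-points in one-dimensional deconvolution [9, 13], convex edges in tomography [8], and convex supports under Gaussian measurement error, where the rates are logarithmic [5]. The second concerns convex sets observed without blur, through random samples under the same cap condition [4] or through noisy values of the support function [6, 11].

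This paper determines the minimax rates on the classes of [10]. Put

$$s=\alpha+\beta,\qquad p_*=4s-d-1,\qquad 
r_p(\varepsilon)=\begin{cases}\varepsilon^{4/p_*},&1\le p\le p_*,\\[2pt] \varepsilon^{(1+(d-1)/p)/(s-1/2)},&p_*\le p\le\infty .\end{cases}\tag{2}$$

The pointwise rate is $r_\infty(\varepsilon)=\varepsilon^{1/(s-1/2)}$, and the rate in the $L_p$ metric is $r_p(\varepsilon)$. The upper bounds are Theorems 1 and 2, and the matching lower bounds are Theorem 3. Theorem 4 treats adaptation.

Several of our tools come from earlier work. Probing for the support function is the approach of [10]. Scanning with many test functions under a scale-dependent calibration goes back to [7]; see [14] for support detection in inverse problems. Our geometric estimates use Macbeath regions [2]. In particular, Lemma 6 uses the packing and polarity mechanism by which Arya, Arya, da Fonseca and Mount [1] count caps of a given depth and volume. Here the depth varies with the direction, and all depths must be summed without a logarithmic loss. The lower bound for adaptation follows the method of [3, 12].

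Section 2 sets up the problem, Section 3 defines the estimators, and Section 4 states the results. Section 5 discusses them, and Section 6 contains the proofs.

## 2. Problem formulation

*The model and observation process.* Let $d\ge2$. We observe

$$dY(x)=(K*f)(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb R^d,$$

where $dW$ is Gaussian white noise and the real kernel $K\in L_1(\mathbb R^d)$ is known. Fix $\beta>0$ and $L,L'>0$.

**Assumption 1.** $|\widehat K(\omega)|\ge L(1+|\omega|^2)^{-\beta/2}$ for all $\omega$.

**Assumption 2.** $|\widehat K(\omega)|\le L'(1+|\omega|^2)^{-\beta/2}$ for all $\omega$.

The first is used for upper bounds and the second for lower bounds. The Bessel kernel satisfies both.

*Problem geometry and notation.* Let $B^d$ be the unit ball. A convex body $A$ has volume $|A|$, inradius $\iota(A)$ and support function $h_A(u)=\max_{x\in A}x'u$. Its cap of depth $t>0$ in the direction $u\in S^{d-1}$ is

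$$H_A(u,t)=\{x\in A:\ x'u\ge h_A(u)-t\}.$$

We write $\|\cdot\|_p$ for the norm of $L_p(S^{d-1})$ and put $\Delta_p(A,A')=\|h_A-h_{A'}\|_p$. Thus $\Delta_\infty$ is the Hausdorff distance. The norm of $L_2(\mathbb R^d)$ is $\|\cdot\|$.

For $\lambda\ge1$ define

$$A^{[\lambda]}=A+\tfrac{\lambda-1}{2}(A-A),\qquad 
\rho(A,A')=\min\{\lambda\ge1:\ A\subset A'^{[\lambda]},\ A'\subset A^{[\lambda]}\}.$$

For a centrally symmetric body, $A^{[\lambda]}$ is the dilation about its center. Since $(A^{[\lambda]})^{[\mu]}=A^{[\lambda\mu]}$, the function $\ln\rho$ is an affine invariant metric. By John's theorem, the largest ellipsoid $E\subset A$ satisfies $A\subset E^{[d]}$. Hence

$$\rho(A,A')\le\lambda\quad\Longrightarrow\quad |A|\le(d\lambda)^d|A'|,\qquad \iota(A)\le d\lambda\,\iota(A').\tag{3}$$

If $x_0\in A$ and $x_0'u=h_A(u)$, convexity gives $H_A(u,\lambda t)\subset x_0+\lambda(H_A(u,t)-x_0)$. Therefore

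$$|H_A(u,\lambda t)|\le\lambda^d|H_A(u,t)|,\qquad \rho\big(H_A(u,\lambda t),H_A(u,t)\big)\le2\lambda\qquad(\lambda\ge1).\tag{4}$$

*The classes of intensity functions.* Fix $\alpha\ge1$, $Q,M>0$ and $\Delta\in(0,1]$. The following are the classes of [10].

**Definition 1.** A function $f$ belongs to $\mathcal F_u(\alpha)$ if $0\le f\le M$, its support is a convex body $G\subset B^d$ with the origin in its interior, and

$$\int_{H_G(u,t)}f\ge Qt^\alpha\qquad(0<t<\Delta).$$

We put $\mathcal F(\alpha)=\bigcap_{u}\mathcal F_u(\alpha)$.

With $Q_0=Q(\Delta/2)^\alpha$, the mass of the cap is at least $Q_0t^\alpha$ for all $0<t\le2$.

The class $\mathcal F(\alpha)$ is empty if $\alpha<(d+1)/2$. Indeed, in the direction of a point of $G$ farthest from the origin, the caps have volume $O(t^{(d+1)/2})$. We therefore assume $\alpha\ge(d+1)/2$ whenever $\mathcal F(\alpha)$ is involved.

Every support has volume at least $Q\Delta^\alpha/M$. By John's theorem its inradius is at least some $\iota_0=\iota_0(d,\alpha,Q,\Delta,M)>0$. Let $\mathcal K$ be the family of convex bodies $A\subset B^d$ with $\iota(A)\ge\iota_0$. Such a body equals $H_A(u,2)$, and so

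$$\iota(H_A(u,t))\ge\iota_0t/2,\qquad |H_A(u,t)|\le2^{d-1}t\qquad(0<t\le2).\tag{5}$$

The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d,\alpha,\beta,L,L',Q,\Delta,M$. Throughout, $\varepsilon$ is small enough in terms of the same parameters.

## 3. The estimation scheme

Since $f\ge0$, a nonnegative probe has mean zero when it misses $G$, however much it is smoothed. We therefore only need to detect mass, and need not estimate it accurately. The best probe for a cap has the shape of that cap, which the global estimator must learn from the data.

*The probe functionals.* For $\varphi\in C_c^\infty(\mathbb R^d)$ define $\psi$ by $\widehat\psi=\widehat\varphi/\overline{\widehat K}$, and put

$$\tilde\ell(\varphi)=\int\psi\,dY,\qquad\sigma(\varphi)=\|\psi\|.$$

Then $\tilde\ell(\varphi)$ is normal with mean $\langle f,\varphi\rangle$ and standard deviation $\varepsilon\sigma(\varphi)$.

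**Lemma 1.** *Let Assumption 1 hold and let $0<r\le1$. Suppose that $\varphi$ vanishes outside a set of volume $V$ and that $|\partial^k\varphi|\le ar^{-|k|}$ for $|k|\le\lceil\beta\rceil$. Then $\sigma(\varphi)^2\le Ca^2Vr^{-2\beta}$.*

*The pointwise estimator.* Fix $u$. Take smooth functions $\chi$ and $\zeta$ with $\mathbf 1_{[1/2,2]}\le\chi\le\mathbf 1_{[0,3]}$ and $\mathbf 1_{B^d}\le\zeta\le\mathbf 1_{2B^d}$. Put

$$\delta_j=2^{-j},\qquad\varphi_{j,z}(x)=\chi\big((x'u-z)/\delta_j\big)\,\zeta(x).$$

Start from $z_0=0$. For $j\ge1$, let $z_j$ be the largest $z\in\delta_j\mathbb Z$ such that

$$|z-z_{j-1}|\le4\delta_j\qquad\text{and}\qquad\tilde\ell(\varphi_{j,z})>\tfrac12Q_0(\delta_j/2)^\alpha .$$

If there is none, let $z_j=z_{j-1}$. The estimator is $\hat h(u)=\lim_j z_j$.

*Ellipsoidal probes.* Fix a maximal family $\mathcal P$ of ellipsoids whose pairwise $\rho$-distances exceed 2. Every ellipsoid $E$ then has $\rho(P,E)\le2$ for some $P\in\mathcal P$.

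**Lemma 2.** *For every convex body $A$ and every $\lambda\ge1$,*

$$\#\{P\in\mathcal P:\rho(P,A)\le\lambda\}\le C\lambda^{2d(d+1)}.$$

Take a smooth $\varphi$ with $\mathbf 1_{2B^d}\le\varphi\le\mathbf 1_{3B^d}$. For $P=a+SB^d$, with $S$ symmetric and positive definite, put $\varphi_P(x)=\varphi(S^{-1}(x-a))$ and $\sigma_P=\sigma(\varphi_P)$. We use only the finite family

$$\mathcal P_\varepsilon=\{P\in\mathcal P:\rho(P,B^d)\le\varepsilon^{-3}\}.$$

*The global estimator.* For $A\in\mathcal K$, the signal-to-noise ratio of a cap is measured by

$$R_A(u,t)=\frac{t^{s}}{\varepsilon\,|H_A(u,t)|^{1/2}} .$$

Let $\alpha\ge(d+1)/2$, so that $\gamma:=s-d/2>1/2$. By (4),

$$\lambda^\gamma R_A(u,t)\le R_A(u,\lambda t)\le\lambda^sR_A(u,t)\qquad(\lambda\ge1).\tag{6}$$

There is thus a unique *critical depth* $t_A(u)$ at which $R_A(u,\cdot)=1$. We call $H_A^*(u)=H_A(u,t_A(u))$ the *critical cap*. Both depend continuously on $u$, and (5) gives

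$$c\varepsilon^2\le t_A(u)\le Cr_\infty(\varepsilon).\tag{7}$$

For a candidate $g\in\mathcal F(\alpha)$ with support $A$, define

$$Z_g(u)=1+\max_{P\in\mathcal P_\varepsilon}\frac{|\tilde\ell(\varphi_P)-\langle g,\varphi_P\rangle|}{\varepsilon\sigma_P\,[1+\ln\rho(P,H^*_A(u))]},\qquad \tau_g(u)=Z_g(u)^4\,t_A(u),$$

$$\Xi(g)=\frac{\|\tau_g\|_{p_*}}{r_{p_*}(\varepsilon)}+\frac{\|\tau_g\|_\infty}{r_\infty(\varepsilon)} .$$

Choose $\hat g\in\mathcal F(\alpha)$ with $\Xi(\hat g)\le\inf_g\Xi(g)+1$, and let $\hat G$ be its support.

This choice can be made measurably. Each $\Xi(g)$ is a continuous function of the finite vector $(\tilde\ell(\varphi_P))_{P\in\mathcal P_\varepsilon}$. By Lindelöf's theorem, a fixed countable family of candidates has the same infimum for all data.

*The adaptive estimator.* Put $\lambda_\varepsilon=\{2\ln(\varepsilon^{-4}\#\mathcal P_\varepsilon)\}^{1/2}$, and call $P\in\mathcal P_\varepsilon$ *marked* if $\tilde\ell(\varphi_P)>\lambda_\varepsilon\varepsilon\sigma_P$. Define

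$$\tilde h(u)=\max_{P\text{ marked}}\ \min_{x\in P^{[3]}}x'u,$$

truncated to $[0,1]$, with $\tilde h=0$ if nothing is marked. Let $\tilde G_p\subset B^d$ be a convex body whose support function minimizes the $L_p$ distance to $\tilde h$ to within $\varepsilon^2$. These estimators do not use $\alpha,Q,\Delta$ or $M$.

## 4. Accuracy of the estimators

*Upper bounds.* Below, $G$ is the support of the true intensity $f$, and $r_p$ is defined in (2).

**Theorem 1.** *Let Assumption 1 hold and let $\alpha\ge1$. For every $u\in S^{d-1}$,*

$$\sup_{f\in\mathcal F_u(\alpha)}\{\mathbb E|\hat h(u)-h_G(u)|^2\}^{1/2}\le C\varepsilon^{1/(\alpha+\beta-1/2)}.$$

**Theorem 2.** *Let Assumption 1 hold and let $\alpha\ge(d+1)/2$. For all $p\in[1,\infty]$,*

$$\sup_{f\in\mathcal F(\alpha)}\{\mathbb E\,\Delta_p^2(\hat G,G)\}^{1/2}\le Cr_p(\varepsilon).$$

*Neither $\hat G$ nor $C$ depends on $p$.*

*Lower bounds.* The classes are empty when $Q/M$ is too large, so a lower bound needs some restriction on this ratio.

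**Theorem 3.** *Let Assumption 2 hold and let $Q\le c_0M$, where $c_0=c_0(d,\alpha,\beta)>0$ is small enough. For $\alpha\ge1$,*

$$\inf_{\check h}\sup_{f\in\mathcal F_u(\alpha)}\mathbb E|\check h-h_G(u)|\ge c\,\varepsilon^{1/(\alpha+\beta-1/2)} .$$

*For $\alpha\ge(d+1)/2$ and all $p\in[1,\infty]$,*

$$\inf_{\check G}\sup_{f\in\mathcal F(\alpha)}\mathbb E\,\Delta_p(\check G,G)\ge c\,r_p(\varepsilon).$$

*The infima are over all estimators.*

*Adaptation.* Recall that $\bar\varepsilon=\varepsilon\sqrt{\ln(1/\varepsilon)}$.

**Theorem 4.** (i) *Under Assumption 1, Theorems 1 and 2 hold for $\tilde h(u)$ and $\tilde G_p$, with $\bar\varepsilon$ in place of $\varepsilon$ on the right-hand sides.*

(ii) *Assume the hypotheses of Theorem 3. Let $(d+1)/2\le\alpha_0<\alpha$, and let $p_*$ and $r_p$ refer to $\alpha$. Fix $p\in[p_*,\infty]$ and $b>0$. If an estimator has root mean square $\Delta_p$-risk at most $\varepsilon^br_p(\varepsilon)$ on $\mathcal F(\alpha_0)$, then its risk on $\mathcal F(\alpha)$ is at least $c\,r_p(\bar\varepsilon)$. Here $c$, and how small $\varepsilon$ must be, also depend on $b$. The same holds for the pointwise risk on the classes $\mathcal F_u$, with $1\le\alpha_0<\alpha$ and the rate $r_\infty$.*

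Part (ii) applies to every estimator that is rate optimal on $\mathcal F(\alpha_0)$ up to logarithmic factors.

## 5. Discussion

1. The denominators of the exponents in (1) and in Theorem 1 satisfy
$$\alpha(\beta+\tfrac12)-(\alpha+\beta-\tfrac12)=(\alpha-1)(\beta-\tfrac12).$$
For $\alpha>1$ and $\beta>1/2$ we gain a power of $\varepsilon$, even with the adaptive estimator. For $\alpha=1$ or $\beta=1/2$ we remove the logarithm. For $p<\infty$ there is a further polynomial gain. As an example, take $d=2$, $\beta=2$ and $\alpha=3/2$, which covers a jump across a smooth boundary. The exponent in (1) is $4/15$. The optimal exponents are $1/3$ for the Hausdorff distance and $4/11$ for $\Delta_2$.

2. For $\alpha>1$ and $\beta<1/2$, the bound (1) is smaller than the lower bound of Theorem 3. Theorems 2 and 3 of [10] therefore need the restriction $\beta\ge1/2$ when $\alpha>1$. The cause is Lemma 1 of that paper. For $\beta<1/2$ its bound $\|\psi\|^2\le C\delta^{1-2\beta}$ tends to zero with the smoothing width $\delta$, whereas $\|\psi\|\ge\|\varphi\|/\|K\|_{L_1}$ does not.

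3. The elbow separates two kinds of least favorable sets. For $p>p_*$ the hardest feature is a faint bulge on one large flat face. For $p<p_*$ it is a collection of many small bulges on a nearly round body. The Hausdorff rate has no logarithm because only large caps are hard to locate, and a convex body has few of them.

4. The upper bounds use $f\le M$ only to bound the inradius from below. They remain valid when $G$ is merely the convex hull of the support.

5. We do not determine whether adaptation costs a logarithm when $p<p_*$, and we make no claim that $\hat G$ can be computed efficiently. We also leave aside the question, raised in [10], of rates on smaller classes of smooth intensities.

## 6. Proofs

**Proof of Lemma 1.** Let $m=\lceil\beta\rceil$. Since $r\le1$, we have $(1+|\omega|^2)^\beta\le r^{-2\beta}(1+r^2|\omega|^2)^m$. Plancherel's formula gives

$$\sigma(\varphi)^2\le Cr^{-2\beta}\sum_{|k|\le m}r^{2|k|}\|\partial^k\varphi\|^2\le Ca^2Vr^{-2\beta}.\qquad\square$$

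**Proof of Lemma 2.** We use only that $\mathcal P$ is separated, which is an affine invariant property. By John's theorem we may take $A=B^d$, after replacing $\lambda$ by $d\lambda$.

If $P=a+SB^d$ and $\rho(P,B^d)\le\lambda$, then $|a|\le\lambda$ and the eigenvalues of $S$ lie in $[1/\lambda,\lambda]$. If two such ellipsoids satisfy $|a_1-a_2|+\|S_1-S_2\|_{\rm op}\le1/\lambda$, then $\rho(P_1,P_2)\le2$. The pairs $(a,S)$ are therefore $1/\lambda$-separated in a ball of radius $2\lambda$ in a normed space of dimension at most $d(d+1)$. Comparing volumes gives the bound. $\square$

**Proof of Theorem 1.** Write $h=h_G(u)\in[0,1]$. Call step $j$ *correct* if

$$|\tilde\ell(\varphi_{j,z})-\langle f,\varphi_{j,z}\rangle|<\tfrac12Q_0(\delta_j/2)^\alpha$$

for all $z\in\delta_j\mathbb Z$ with $|z-h|\le8\delta_j$. There are at most 17 such points, and they are not random. Lemma 1 gives $\sigma(\varphi_{j,z})^2\le C\delta_j^{1-2\beta}$. Hence step $j$ is incorrect with probability at most $34\exp(-c\delta_j^{2s-1}/\varepsilon^2)$.

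If $z\ge h$, then $\langle f,\varphi_{j,z}\rangle=0$. If $h-2\delta_j\le z\le h-\delta_j$, then $\varphi_{j,z}=1$ on $H_G(u,\delta_j/2)$, so $\langle f,\varphi_{j,z}\rangle\ge Q_0(\delta_j/2)^\alpha$. By induction, $z_j\in[h-2\delta_j,h]$ as long as all steps have been correct.

If $j$ is the first incorrect step, then $|\hat h(u)-h|\le4\delta_j+\sum_{i\ge j}4\delta_i=12\delta_j$. Consequently

$$\mathbb E|\hat h(u)-h|^2\le C\sum_{j\ge1}\delta_j^2\exp(-c\delta_j^{2s-1}/\varepsilon^2)\le Cr_\infty(\varepsilon)^2.\qquad\square$$

The proof of Theorem 2 needs four more lemmas. The first finds a probe for a given cap.

**Lemma 3.** *Let $f\in\mathcal F_v(\alpha)$ have support $G$. Let $D\in\mathcal K$ satisfy $D\supset G$ and $h_D(v)=h_G(v)$, and let $0<\delta\le2$. There is $P\in\mathcal P$ such that*

$$P^{[3]}\subset\{x:x'v>h_D(v)-\delta\},\qquad \rho(P,H_D(v,\delta))\le C,\qquad \langle f,\varphi_P\rangle\ge c\,\varepsilon\sigma_PR_D(v,\delta).$$

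*Moreover, $\rho(P,B^d)\le C/\delta$. In particular, $P\in\mathcal P_\varepsilon$ if $\delta\ge c\varepsilon^2$.*

**Proof.** Let $a+E$ be the John ellipsoid of $H=H_D(v,\delta)$, with $E$ centered at the origin. Then $h_E(v)\le\delta/2$. The set $H_G(v,\delta/2)\subset a+dE$ is covered by at most $(16d+1)^d$ translates $x+E/8$ with $x\in H_G(v,\delta/2)$. One of them, say $E'=x+E/8$, has $f$-mass at least $c\delta^\alpha$.

Choose $P\in\mathcal P$ with $\rho(P,E')\le2$. Since $\varphi_P=1$ on $P^{[2]}\supset E'$, we have $\langle f,\varphi_P\rangle\ge c\delta^\alpha$. Also $P^{[3]}\subset x+\frac34E$, which lies in the required half-space.

Since $\rho(E',a+E)\le8(d+1)$, we have $\rho(P,H)\le C$. By (3) and (5), $|P|\le C|H|$ and $\iota(P)\ge c\delta$. Lemma 1 now gives $\sigma_P\le C|H|^{1/2}\delta^{-\beta}$, which proves the third assertion. Finally, $\rho(H,D)\le4/\delta$ by (4), and $\rho(D,B^d)\le2/\iota_0$. $\square$

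The next lemma concerns two nested bodies. Either their caps in a given direction are comparable, or the larger body protrudes by a substantial cap at some coarser scale.

**Lemma 4.** *Fix $\kappa\in(0,1)$. Let $A\subset D$ belong to $\mathcal K$, let $u\in S^{d-1}$ and let $0<t\le2$. At least one of the following holds, with constants depending only on $\kappa$ and $\iota_0$.*

(a) *$h_D(u)-h_A(u)\le t$ and $\rho(H_A(u,t),H_D(u,t))\le C$.*

(b) *There are $T\ge t$, $v\in S^{d-1}$ and $\delta\le2$ such that*

$$h_D(v)-h_A(v)\ge\delta\ge cT(t/T)^\kappa,\qquad \rho\big(H_D(v,\delta),H_D(u,T)\big)\le C(T/t)^\kappa .$$

**Proof.** If $h_D(u)-h_A(u)>t$, then (b) holds with $v=u$ and $\delta=T=t$. Assume otherwise. Then $H_A(u,t)\subset H_D(u,2t)\subset H_D(u,t)^{[4]}$.

Take $x_0\in A$ with $x_0'u=h_A(u)$, and put $\theta(x)=2t+(x_0-x)'u$. For $x\in D$,

$$t\le\theta(x)\le6,\qquad h_D(u)-x'u\le\theta(x)\le h_D(u)-x'u+2t .$$

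Let $b(\theta)=\theta+t^\kappa\theta^{1-\kappa}$. This function is concave, and for $\theta\ge t$ it satisfies $\theta\le b(\theta)\le2\theta$ and $1\le b'(\theta)\le2$. For a unit vector $w$, define

$$\Phi=\max_{x\in D}\frac{|(x-x_0)'w|}{b(\theta(x))}.$$

Then $|(x-x_0)'w|\le6t\Phi$ on $H_D(u,t)$. We show that either (b) holds, or

$$\text{the width of }H_A(u,t)\text{ in the direction }w\text{ is at least }ct\Phi.\tag{8}$$

If (8) holds for every $w$, then $H_D(u,t)\subset x_0+C(H_A(u,t)-H_A(u,t))$, and (a) follows.

If $\Phi\le2$, then (8) follows from (5). Let $\Phi>2$, let $x_*$ attain the maximum, and put $T=\theta(x_*)$. Changing the sign of $w$ if necessary, assume $(x_*-x_0)'w>0$. Consider the affine function

$$l(x)=\frac{(x-x_0)'w}{\Phi}-b(T)-b'(T)(\theta(x)-T).$$

Its gradient $w/\Phi+b'(T)u$ has norm in $[1/2,5/2]$. Let $v$ be the direction of this gradient. We have $l(x_*)=0$, and for $x\in D$,

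$$l(x)\le-t^\kappa T^{1-\kappa}\,\Gamma(\theta(x)/T),\qquad\Gamma(y):=1+(1-\kappa)(y-1)-y^{1-\kappa}.$$

The function $\Gamma$ is strictly convex, with minimum $\Gamma(1)=0$. Put

$$c_1=\min\{\Gamma(1/2),\Gamma(2),1/6\},\qquad\mu=c_1t^\kappa T^{1-\kappa},\qquad U=\{x\in D:l(x)\ge-\mu\}.$$

Then $U=H_D(v,\delta)$ with $\delta=\mu/|\nabla l|\in[2\mu/5,2]$. On $U$ we have $T/2\le\theta(x)\le2T$. Since $b$ lies below its tangent at $T$, it follows that

$$(x-x_0)'w/\Phi\ge b(\theta(x))-\mu\ge\theta(x)\qquad(x\in U).$$

Suppose that $A\cap U$ contains a point $x$. Then $y=x_0+(t/\theta(x))(x-x_0)$ belongs to $H_A(u,t)$ and satisfies $(y-x_0)'w\ge t\Phi$. This proves (8).

Suppose instead that $A\cap U=\varnothing$. Then $h_D(v)-h_A(v)\ge\delta$, and $U\subset H_D(u,2T)$. On $H_D(u,T)$ we have $\theta\le3T$, and so $l\ge-6T-2T-4T=-12T$. Hence $H_D(u,T)\subset H_D(v,12T\delta/\mu)$. By (4), these two inclusions give $\rho(U,H_D(u,T))\le C(T/t)^\kappa$. This proves (b). $\square$

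We can now show that $\tau_g$ acts as an error bar, whatever the data.

**Lemma 5.** *Let $f,g\in\mathcal F(\alpha)$ have supports $G$ and $G'$. For every realization of the data and every $u$,*

$$|h_G(u)-h_{G'}(u)|\le C\max\{\tau_f(u),\tau_g(u)\}.$$

**Proof.** Put $D=\operatorname{conv}(G\cup G')$ and $Z=\max\{Z_f(u),Z_g(u)\}$. Let $A$ range over $\{G,G'\}$. By the triangle inequality, every $P\in\mathcal P_\varepsilon$ satisfies

$$\frac{|\langle f-g,\varphi_P\rangle|}{\varepsilon\sigma_P}\le2Z\Big[1+\max_A\ln\rho(P,H_A^*(u))\Big].\tag{9}$$

We use Lemma 4 with $\kappa=\gamma/(2s+d)$. Taking its constant $C$ to be at least $2/\iota_0$, alternative (a) holds at depth 2 for both bodies. Also $R_D(u,2)\ge1$.

Let $t$ be the first term of $2,1,\frac12,\dots$ such that either $R_D(u,t/2)<1$, or (a) fails at depth $t/2$ for one of the bodies. Then (a) holds at depth $t$ for both, and $R:=R_D(u,t)\ge1$. In particular,

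$$|h_G(u)-h_{G'}(u)|\le t,$$

and $t\ge c\varepsilon^2$ by (7). By (a) and (3), $cR\le R_A(u,t)\le CR$. Hence (6) gives

$$c\le t/t_A(u)\le CR^{1/\gamma}\qquad\text{for both }A.\tag{10}$$

We claim that $R\le CZ^2$. If $R_D(u,t/2)<1$, then $R\le2^s$ by (6). Otherwise (b) holds at depth $t/2$ for one of the bodies, with some $T,v,\delta$. Put $y=2T/t\ge1$. By (b), (3) and (6),

$$R_D(v,\delta)\ge c\,y^{-\kappa(s+d/2)}R_D(u,T)\ge c\,y^{\gamma/2}R=:cX .$$

The other body has the same support value as $D$ in the direction $v$. Apply Lemma 3 to its intensity. Since $\delta\ge ct$, we obtain a probe $P\in\mathcal P_\varepsilon$. The set $P^{[3]}$ misses the first body, so the left side of (9) is at least $cX$.

Now pass from $P$ to $H_A^*(u)$ through the caps

$$H_D(v,\delta),\quad H_D(u,T),\quad H_D(u,t),\quad H_A(u,t).$$

Lemma 3, (b), (4), (a) and (10) give $\rho(P,H_A^*(u))\le Cy^{1+\kappa}R^{1/\gamma}$ for both $A$. As $X\ge1$, inequality (9) yields

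$$X\le CZ(1+\ln X)\le CZ\sqrt X .$$

Thus $R\le X\le CZ^2$, as claimed.

Since $\gamma>1/2$, (10) now gives $t\le CZ^4\min_At_A(u)\le C\max\{\tau_f(u),\tau_g(u)\}$. $\square$

It remains to control the critical caps of a convex body. We shall use the following consequence of (2) and Hölder's inequality. For every bounded measurable $e$ on $S^{d-1}$ and every $p\in[1,\infty]$,

$$\frac{\|e\|_p}{r_p(\varepsilon)}\le C\max\Big\{\frac{\|e\|_{p_*}}{r_{p_*}(\varepsilon)},\frac{\|e\|_\infty}{r_\infty(\varepsilon)}\Big\}.\tag{11}$$

For $p\ge p_*$ this holds because $r_p=r_{p_*}^{p_*/p}\,r_\infty^{1-p_*/p}$.

**Lemma 6.** *Let $G\in\mathcal K$ and $\alpha\ge(d+1)/2$.*

(i) *$\int_{S^{d-1}}t_G(u)^{p_*}\,du\le C\varepsilon^4$. Hence $\|t_G\|_p\le Cr_p(\varepsilon)$ for all $p$.*

(ii) *For $t>0$, the caps $H_G^*(u)$ with $t/2<t_G(u)\le t$ can be covered by at most $C(r_\infty(\varepsilon)/t)^{2s-1}$ balls of $\rho$-radius $C$.*

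**Proof.** Translate $G$ so that $\iota_0B^d\subset G\subset2B^d$. Write a point of $G$ as $x=(1-\delta)y$, with $y\in\partial G$ and $\delta=\delta(x)\in[0,1]$. In these coordinates

$$dx=(1-\delta)^{d-1}\,d\delta\,\nu(dy),$$

where $\nu$ has total mass $d|G|$.

Let $a_u+E_u$ be the John ellipsoid of $H_G^*(u)$, which is continuous in $u$, and put $O_u=a_u+\frac12E_u$. By the definition of $t_G$,

$$c\,t_G(u)^{2s}/\varepsilon^2\le|O_u|\le C\,t_G(u)^{2s}/\varepsilon^2.\tag{12}$$

For $x\in O_u$ we have

$$x+\tfrac12E_u\subset G,\qquad c\,t_G(u)\le\delta(x)\le t_G(u)/\iota_0.\tag{13}$$

The upper bound holds because $t_G(u)\ge h_G(u)-x'u\ge\delta h_G(u)$. The lower bound holds because $2\delta\ge|x-y|\ge\iota(E_u)/2$, together with (3) and (5).

(i) For $x$ in the interior of $G$, define

$$J(x)=\int_{S^{d-1}}(h_G(v)-x'v)^{-d}\,dv,\qquad\Lambda(x)=\delta(x)^{2s}J(x).$$

If $x\in O_u$, then $h_G(v)-x'v\ge h_{E_u}(v)/2$ for all $v$. The formula for the volume of the polar ellipsoid gives $\int h_{E_u}^{-d}\,dv=d|B^d|^2/|E_u|$. With (12) and (13), this shows that

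$$\Lambda(x)\le C_1\varepsilon^2\qquad\text{on }\textstyle\bigcup_uO_u .$$

For $x\in O_u$ we also have $1\le t_G(u)^d(h_G(u)-x'u)^{-d}$. Note that $p_*-2s+d=2s-1$. By Fubini's theorem, (12) and (13),

$$\int t_G(u)^{p_*}du=\int_G\int_{S^{d-1}}\frac{\mathbf 1_{O_u}(x)\,t_G(u)^{p_*}}{|O_u|}\,du\,dx\le C\varepsilon^2\int_{\{\Lambda\le C_1\varepsilon^2\}}\frac{\Lambda(x)}{\delta(x)}\,dx .$$

Fix $y\in\partial G$. The ratio

$$\frac{h_G(v)-(1-\delta)y'v}{\delta}=\frac{h_G(v)-y'v}{\delta}+y'v$$

is nonincreasing in $\delta$. Hence $\Lambda/\delta^{2\gamma}=\delta^dJ$ is nondecreasing in $\delta$ along the ray. It follows that $\int_0^{\delta_1}\Lambda\,d\delta/\delta\le\Lambda(\delta_1)/(2\gamma)$ for every $\delta_1$. So each ray contributes at most $C_1\varepsilon^2/(2\gamma)$ to the last integral.

This proves the first assertion. The second follows from (7) and (11).

(ii) Among the directions under consideration, choose a maximal family for which the sets $O_u$ are disjoint. By (13) these sets lie in $\{\delta\le t/\iota_0\}$, which has volume at most $Ct$. By (12), their number is at most $C\varepsilon^2t^{1-2s}=C(r_\infty(\varepsilon)/t)^{2s-1}$.

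For any other direction $v$ under consideration, there is a chosen $u$ and a point $x\in O_u\cap O_v$. The Macbeath region $S=G\cap(2x-G)$ satisfies

$$x+\tfrac12E_u\subset S\subset H_G(u,2t_G(u)).$$

Thus $\rho(S,H_G^*(u))\le C$. The same is true for $v$, so $\rho(H_G^*(u),H_G^*(v))\le C$. $\square$

**Proof of Theorem 2.** By Lemma 5, (11) and the choice of $\hat g$,

$$\Delta_p(\hat G,G)\le C\,(\Xi(f)+1)\,r_p(\varepsilon)\qquad\text{for all }p.$$

It suffices to show that $\mathbb E\,\Xi(f)^2\le C$.

The variables $\xi_P=(\tilde\ell(\varphi_P)-\langle f,\varphi_P\rangle)/(\varepsilon\sigma_P)$ are standard normal. For a fixed convex body $A$, put

$$Z[A]=1+\max_{P\in\mathcal P_\varepsilon}\frac{|\xi_P|}{1+\ln\rho(P,A)},$$

so that $Z_f(u)=Z[H_G^*(u)]$. Group the probes by the integer part $k$ of $1+\ln\rho(P,A)$. For large $z$, Lemma 2 gives

$$\mathbb P\{Z[A]>1+z\}\le C\sum_{k\ge1}e^{Ck-z^2k^2/2}\le Ce^{-z^2/4}.\tag{14}$$

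Hence $\mathbb EZ_f(u)^{4p_*}\le C$ uniformly in $u$, and Lemma 6(i) gives $\mathbb E\|\tau_f\|_{p_*}^{p_*}\le C\varepsilon^4$. Since $p_*>2$, the first term of $\Xi(f)$ has bounded second moment.

For the second term, let $t_j=2^{-j}Cr_\infty(\varepsilon)$, with $C$ as in (7). The sets $U_j=\{u:t_j/2<t_G(u)\le t_j\}$, $j\ge0$, cover the sphere. The triangle inequality for $\ln\rho$ gives

$$Z[A]\le(1+\ln\rho(A,A'))\,Z[A'].$$

By Lemma 6(ii), $\sup_{u\in U_j}Z_f(u)$ is therefore at most a constant times the maximum of $C2^{j(2s-1)}$ variables satisfying (14). It follows that $\mathbb E\sup_{U_j}Z_f^8\le C(1+j)^4$. Consequently

$$\{\mathbb E\|\tau_f\|_\infty^2\}^{1/2}\le C\sum_{j\ge0}t_j(1+j)^2\le Cr_\infty(\varepsilon).\qquad\square$$

**Proof of Theorem 3.** We first take $\alpha\ge(d+1)/2$.

*The construction.* Let $0<\ell\le1/20$, and let $\eta\le\ell^2$ be small. Take unit vectors $u_1,\dots,u_N$ at mutual distances at least $10\ell$. Put $q=(1/4-\ell^2)^{1/2}$ and

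$$G_0=\{x\in\tfrac12B^d:\ x'u_i\le q\ \text{for all }i\}+\tfrac14B^d,\qquad x_i=(q+\tfrac14)u_i .$$

The caps removed from $\frac12B^d$ have angular radius $\arcsin2\ell<3\ell$, so they are disjoint. Thus $G_0$ has a flat circular face with center $x_i$, radius $\ell$ and normal $u_i$. It contains the cylinder of height $1/2$ beneath this face.

Every cap of $G_0$ contains a cap of the same depth of a ball of radius $1/4$. Hence

$$|H_{G_0}(v,t)|\ge c_d\,t^{(d+1)/2}\qquad(0<t\le1).\tag{15}$$

Let $E_i$ be the ellipsoid centered at $x_i$, with semiaxis $\eta$ along $u_i$ and semiaxes $\ell/2$ orthogonal to it. With $m=\lceil\beta\rceil$, put

$$\phi_i(x)=\sum_{k=0}^m(-1)^k\binom mk\mathbf 1_{E_i}(x+3k\eta u_i).$$

For small $\eta$, all the translates of the $E_i$ that occur here are disjoint, and those with $k\ge1$ lie in $G_0$. For $\epsilon\in\{0,1\}^N$ define

$$G_\epsilon=\operatorname{conv}\Big(G_0\cup\bigcup_{\epsilon_i=1}E_i\Big),\qquad f_\epsilon=\frac M2\mathbf 1_{G_0}+a\sum_i\epsilon_i\phi_i+\varepsilon^2\mathbf 1_{G_\epsilon},\qquad a=\frac{C_2Q\eta^\alpha}{|E_1|}.$$

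Here $C_2=C_2(d,\alpha)$ is large. Since $\eta^{\alpha-1}\le\ell^{d-1}$, we have $2^ma\le M/4$ when $c_0$ is small. Thus $0<f_\epsilon\le M$ on $G_\epsilon\subset B^d$, and $f_\epsilon=0$ elsewhere. Moreover, $f_\epsilon\ge M/4$ on $G_0$, and $f_\epsilon\ge a$ on $E_i$ if $\epsilon_i=1$.

*Membership in the class.* For a unit vector $v$, let $v_\perp$ be its component orthogonal to $u_i$. Then

$$h_{E_i}(v)=x_i'v+w,\qquad w^2=\eta^2(v'u_i)^2+\ell^2|v_\perp|^2/4,\qquad h_{G_0}(v)\ge x_i'v+\ell|v_\perp| .$$

Suppose that $E_i$ protrudes in the direction $v$, meaning that $h_{E_i}(v)>h_{G_0}(v)$. Then $\ell|v_\perp|<w$, and so $w\le2\eta$ and $|v_\perp|\le2\ell$. Also $v'u_i>0$, because $h_{G_0}\ge1/4$. Thus $v$ is within an angle $3\ell$ of $u_i$, and at most one ellipsoid protrudes in each direction.

We always have $0\le h_{G_\epsilon}-h_{G_0}\le\eta$. Let $t<\Delta$. If $h_{G_\epsilon}(v)=h_{G_0}(v)$ or $t\ge2\eta$, then $H_{G_\epsilon}(v,t)\supset H_{G_0}(v,t/2)$. By (15), this cap has mass at least $Qt^\alpha$ when $c_0$ is small.

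In the remaining case, $t<2\eta$ and $H_{G_\epsilon}(v,t)\supset H_{E_i}(v,t)$ for a protruding $E_i$ with $\epsilon_i=1$. As $w\le2\eta$, the mass is at least

$$a\,c_d|E_i|\,(t/2\eta)^{(d+1)/2}\ge Qt^\alpha,$$

by the choice of $C_2$. Hence $f_\epsilon\in\mathcal F(\alpha)$.

*Separation.* Let $V_i$ be the set of directions at an angle $\vartheta\le\eta/(4\ell)$ from $u_i$. For $v\in V_i$, the maximum of $x'v$ over the truncated ball is attained on its $i$th face. Therefore

$$h_{G_0}(v)=x_i'v+\ell\sin\vartheta+\tfrac14(1-\cos\vartheta)\le x_i'v+\tfrac\eta3,\qquad h_{E_i}(v)\ge x_i'v+\eta\cos\vartheta\ge x_i'v+\tfrac{5\eta}6 .$$

The sets $V_i$ are disjoint, and each has measure at least $c(\eta/\ell)^{d-1}$. On $V_i$ the function $h_{G_\epsilon}$ depends only on $\epsilon_i$, and changing $\epsilon_i$ changes it by at least $\eta/2$.

*Closeness of the laws.* We have

$$|\widehat\phi_i(\omega)|=|1-e^{3\mathrm i\eta\omega'u_i}|^m\,|\widehat{\mathbf 1}_{E_i}(\omega)|\le C(\eta|\omega|)^\beta\,|\widehat{\mathbf 1}_{E_i}(\omega)|.$$

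If $\epsilon$ and $\epsilon'$ differ in one coordinate, Assumption 2 therefore gives

$$\|K*(f_\epsilon-f_{\epsilon'})\|\le Ca\eta^\beta|E_1|^{1/2}+C\varepsilon^2\le C\eta^{s-1/2}\ell^{-(d-1)/2}+C\varepsilon^2.\tag{16}$$

When (16) is at most $\varepsilon$, the two laws have Kullback divergence at most $1/2$. By Pinsker's inequality, their total variation distance is then at most $1/2$.

*Choice of the parameters.* First take $\ell=\sqrt\eta$, $N\ge c\ell^{1-d}$ and $\eta=c\varepsilon^{4/p_*}$. Then (16) is at most $\varepsilon$. We use Assouad's argument [15]: average over $\epsilon$, and on each $V_i$ pair $\epsilon$ with its neighbor in the $i$th coordinate. This gives

$$\max_\epsilon\mathbb E_{f_\epsilon}\Delta_1(\check G,G_\epsilon)\ge cN\eta(\eta/\ell)^{d-1}\ge c\varepsilon^{4/p_*}.$$

Since $\Delta_p\ge c\Delta_1$, this settles the case $p\le p_*$.

Next take $N=1$, $\ell=1/20$ and $\eta=c\,r_\infty(\varepsilon)$. Again (16) is at most $\varepsilon$, and

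$$\Delta_p(G_0,G_1)\ge c\eta^{1+(d-1)/p}.\tag{17}$$

The two-point bound settles the case $p\ge p_*$.

Finally, consider the pointwise risk with any $\alpha\ge1$. Use the last construction with $u_1=u$, but replace $E_1$ by the cylinder with the same center, radius $\ell/2$ and height $2\eta$. Now $a\le C(d,\alpha)\,Q\eta^{\alpha-1}$, so again $2^ma\le M/4$, and (16) is unchanged.

Only the direction $u$ needs checking. The cap $H_{G_0}(u,t)$ has volume at least $c_dt$. This handles $f_0$, and also $f_1$ when $t\ge2\eta$. For $t<2\eta$, the cap of $G_1$ has mass at least $a|E_1|t/(2\eta)\ge Qt^\alpha$. Thus $f_0,f_1\in\mathcal F_u(\alpha)$. Since $h_{G_1}(u)-h_{G_0}(u)=\eta$, the two-point bound completes the proof. $\square$

**Proof of Theorem 4.** (i) By Lemma 2, $\lambda_\varepsilon\le C\sqrt{\ln(1/\varepsilon)}$. The event $\{\max_P|\xi_P|\le\lambda_\varepsilon\}$ has probability at least $1-2\varepsilon^4$. Its complement contributes $O(\varepsilon^4)$ to the squared risks, which is negligible.

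On this event, every marked probe has $\langle f,\varphi_P\rangle>0$. So $P^{[3]}$ meets $G$, and $\tilde h\le h_G$. Conversely, every $P\in\mathcal P_\varepsilon$ with $\langle f,\varphi_P\rangle>2\lambda_\varepsilon\varepsilon\sigma_P$ is marked. Lemma 3 with $D=G$ therefore gives $h_G(u)-\tilde h(u)\le\delta$ whenever

$$c\varepsilon^2\le\delta\le2\qquad\text{and}\qquad R_G(u,\delta)\ge C\sqrt{\ln(1/\varepsilon)}.$$

For $f\in\mathcal F_u(\alpha)$, (5) shows that $\delta=Cr_\infty(\bar\varepsilon)$ qualifies. For $f\in\mathcal F(\alpha)$, (6) shows that $\delta=C\bar t_G(u)$ qualifies, where $\bar t_G$ is the critical depth at noise level $\bar\varepsilon$. Lemma 6(i) then gives $\|\tilde h-h_G\|_p\le Cr_p(\bar\varepsilon)$. It remains to note that $\Delta_p(\tilde G_p,G)\le2\|\tilde h-h_G\|_p+\varepsilon^2$.

(ii) Use the two-point construction above with $\eta=r_\infty(c_2\bar\varepsilon)$. By (15), $f_0\in\mathcal F(\alpha_0)$, while $f_1\in\mathcal F(\alpha)$. Let $\mathbb P_0,\mathbb P_1$ be the corresponding laws. If $c_2$ is small enough in terms of $b$, then (16) gives

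$$\mathbb E_0\Big(\frac{d\mathbb P_1}{d\mathbb P_0}\Big)^2=\exp\big\{\|K*(f_1-f_0)\|^2/\varepsilon^2\big\}\le2\varepsilon^{-b}.$$

By (17), $\varrho:=\Delta_p(G_0,G_1)\ge c\,r_p(\bar\varepsilon)\ge r_p(\varepsilon)$. Let $\Omega=\{\Delta_p(\check G,G_0)\ge\varrho/2\}$. Markov's inequality gives $\mathbb P_0(\Omega)\le4\varepsilon^{2b}$, and the Cauchy–Schwarz inequality then gives $\mathbb P_1(\Omega)\le(8\varepsilon^b)^{1/2}\to0$.

Outside $\Omega$ we have $\Delta_p(\check G,G_1)\ge\varrho/2$, which proves the assertion. The pointwise statement follows in the same way from the cylindrical construction. $\square$
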